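\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hn}{\hat\nabla}
\newcommand{\hD}{\hat D}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

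\title[]{Non-desingularization of hyperbolic orbifolds in all dimensions via Killing spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find an obstruction to approximating an Einstein orbifold by smooth Einstein manifolds which applies to singular sets of any dimension. For a closed hyperbolic $n$-orbifold $X$ whose singular set is a nonempty disjoint union of submanifolds, we prove that
\begin{itemize}
\item $X$ is not a Gromov-Hausdorff limit of spin Einstein manifolds whose spin structures make each local group fix a spinor,
\item if $X$ is the quotient of a hyperbolic manifold by an involution, then it is not a limit of spin Einstein manifolds at all, and
\item $X$ is not a limit of Einstein metrics on resolutions, spin or not, which replace the normal cones by Ricci-flat ALE spaces of locally special holonomy.
\end{itemize}
Nothing is assumed about the curvature of the sequence or about its blow-up limits. The proof rests on a flux inequality, which shows that the covariant derivative of an almost Killing spinor cannot concentrate on the singular set.
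\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Riemannian $n$-manifold $(M,g)$ is \emph{Einstein} when its Ricci tensor is a constant multiple of $g$. In this article the constant is negative, and all Einstein metrics are normalized by
\begin{equation}\label{eq:Einstein}
\Ric(g)=-(n-1)g .
\end{equation}
A noncollapsed sequence of Einstein manifolds may become singular along a set of codimension four \cite{CN}, and the simplest singular limits are orbifolds. Anderson asked the converse question: which Einstein orbifolds are limits of smooth Einstein manifolds? See \cite{And10}.

Much is known when the singular points are isolated. In dimension $n\geqslant5$, however, the typical singularity $\RR^{n-4}\times\RR^4/\Gamma$ is not isolated. We treat singularities of this kind for hyperbolic orbifolds, under a topological hypothesis on the approximating manifolds.

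\subsection{Background}

\subsubsection{Desingularization of Einstein $4$-orbifolds}
Noncollapsed limits of Einstein $4$-manifolds are orbifolds with isolated singularities \cite{And89,BKN,Tia,CN}. Biquard \cite{Biq} found a curvature obstruction to gluing an Eguchi-Hanson metric at a singular point, and asked whether a hyperbolic $4$-orbifold with Kleinian singularities can be a limit. Ozuch \cite{Ozu22} established the obstruction under Gromov-Hausdorff convergence, in particular for K\"ahler bubbles and for spin sequences. He then excluded spherical and hyperbolic orbifolds with singularities $\RR^4/\{\pm1\}$ in \cite{Ozu24}. Huang and Ozuch \cite{HO} extended this to all spherical and hyperbolic $4$-orbifolds with isolated singularities.

\subsubsection{Higher dimensions}
For isolated singularities in higher dimensions, Morteza and Viaclovsky \cite{MV} computed the obstruction for the Calabi metric. Yao \cite{Yao} obtained an obstruction for any smooth bubble, assuming a bound on $\int|\Rm|^{n/2}$, and excluded hyperbolic orbifolds with a singular point $\RR^n/\{\pm1\}$ under that bound.

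These arguments compare the Einstein metric with a gluing of finitely many Ricci-flat ALE spaces. No such description is available along a singular set of positive dimension, where the size and even the topology of the bubbles could vary from point to point. To the best of our knowledge, no curvature obstruction was known in this situation, and therefore none was known in odd dimensions. By contrast, many \emph{flat} orbifolds with non-isolated singularities are limits of Ricci-flat manifolds \cite{Joy}.

\subsubsection{Spinorial rigidity}
Our main tool is the imaginary Killing connection. It was used by Min-Oo \cite{Min} and Andersson-Dahl \cite{AD} to adapt Witten's argument \cite{Wit} to asymptotically hyperbolic manifolds. We also use that differentiation intertwines Dirac operators on an Einstein manifold. This fact is familiar from supergravity, and related identities underlie the deformation theory of parallel and Killing spinors \cite{Wan,DWW}.

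\subsection{Main results}

Let $X=\HH^n/\Pi$ be a closed hyperbolic orbifold with singular set $\cS$. We say that $\cS$ is \emph{smooth} if every isotropy group acts freely on the unit sphere of the orthogonal complement of its fixed space. Then $\cS$ is a finite disjoint union of closed, connected, totally geodesic manifolds $F$. Along $F$, the normal cone is $\RR^c/\Gamma$ for a group $\Gamma\subset O(c)$ acting freely on $\mathbb S^{c-1}$, which we call the \emph{local group}.

Suppose that closed Einstein $n$-manifolds $(M_j,g_j)$ converge to $X$ in the Gromov-Hausdorff sense. Then $c\geqslant4$, and the convergence is smooth away from $\cS$. The boundary of a fixed tubular neighborhood of $F$ therefore cuts out a region $N_{F,j}\subset M_j$ close to that neighborhood. We call it the \emph{tube} around $F$.

\begin{definition}[Spin-compatible sequence]\label{def:compatible}
The sequence is \emph{spin-compatible} if, for every $F$ and all large $j$, the following hold.
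\begin{enumerate}
\item The tube $N_{F,j}$ has a connected spin cover whose degree is bounded independently of $j$.
\item In this cover, some component $\mathbb S^{c-1}/\Gamma'$ of the preimage of a normal link $\mathbb S^{c-1}/\Gamma$ has the following property: the lift $\Gamma'\to\Spin(n)$ defined by the spin structure fixes a nonzero spinor.
\end{enumerate}
\end{definition}

This is a topological condition. When $M_j$ is spin, it suffices that each local group, lifted by the spin structure, fix a spinor.

\begin{theorem}[Non-desingularization theorem]\label{thm:main}
Let $X$ be a closed hyperbolic orbifold of dimension $n\geqslant4$ whose singular set is smooth and nonempty. Then no spin-compatible sequence of closed Einstein $n$-manifolds converges to $X$ in the Gromov-Hausdorff sense.
\end{theorem}

For many groups, the condition on spinors is automatic.

\begin{corollary}[Gap theorem for spin manifolds]\label{cor:spin}
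Let $X$ be as in Theorem \ref{thm:main}. Assume that each local group is either $\{\pm1\}$, or conjugate to a subgroup of $SU(c/2)$ having no subgroup of index two. Then there exists $\delta_0>0$ such that every closed spin Einstein $n$-manifold $(M,g)$ satisfies
$$d_{GH}\big((M,g),X\big)\geqslant\delta_0 .$$
This applies to the quotient of any closed hyperbolic $n$-manifold by an isometric involution with fixed points.
\end{corollary}

The next result has no spin assumption. We say that the sequence is of \emph{special ALE type} if each tube $N_{F,j}$ is a smooth fiber bundle over $F$ such that
\begin{itemize}
\item on the boundary, the fibration is the normal projection, and
\item the fiber is diffeomorphic to a truncated Ricci-flat ALE manifold whose universal cover has a nonzero parallel spinor.
\end{itemize}
This again constrains only the topology of the tubes. As far as we know, it allows every known Ricci-flat ALE manifold as a fiber.

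\begin{corollary}[No desingularization by families of ALE spaces]\label{cor:ALE}
Let $X$ be as in Theorem \ref{thm:main}. Then no sequence of closed Einstein $n$-manifolds of special ALE type converges to $X$.
\end{corollary}

\begin{remark}
Such orbifolds exist in every dimension $n\geqslant4$, with singularities $\RR^{n-4}\times\RR^4/\{\pm1\}$; see Example \ref{ex:arith}. Our results are new for $n\geqslant5$. For $n=4$ they are contained in \cite{HO}.
\end{remark}

\begin{remark}
The analogous statements for flat orbifolds are false. For instance, $(\mathbb T^4/\{\pm1\})\times\mathbb T^{n-4}$ is a limit of Ricci-flat metrics on $K3\times\mathbb T^{n-4}$.
\end{remark}

\subsection{Questions}

We do not settle Anderson's question for all hyperbolic orbifolds. Our proof uses both spin-compatibility and the smoothness of the singular set.

\begin{question}
Does Theorem \ref{thm:main} hold for sequences that are not spin-compatible?
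\end{question}

\begin{question}
Does it hold when singular strata intersect? The space of invariant Killing spinors can then drop in dimension at the intersections, and Proposition \ref{prop:flux} does not apply.
\end{question}

\subsection{Strategy and Organization}

We argue by contradiction. Section \ref{sec:prelim} collects the necessary background.

\smallskip
\noindent\textbf{Measuring the degeneration.}
The Killing spinors fixed by the local groups form a flat bundle over $\cS$. We define a number $a_j>0$ which measures two things: the Weyl tensor of $g_j$ away from the tubes, and the least error made in extending these spinors across the tubes.

\smallskip
\noindent\textbf{No concentration.}
We choose extensions solving a Dirac equation. By the Einstein equation, their derivative $\Psi_j$ satisfies a Dirac equation with imaginary mass, and so defines a vector field of norm at most $|\Psi_j|^2$ and divergence $(n-2)|\Psi_j|^2$. The flat bundle is not unitary, which changes this divergence by at most about $(\dim F)|\Psi_j|^2$. Since $\dim F\leqslant n-4$, the divergence stays positive, and $\Psi_j$ cannot concentrate on $\cS$. This inequality is proved in Section \ref{sec:flux}.

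\smallskip
\noindent\textbf{No deformation.}
The Weyl tensors divided by $a_j$ converge away from $\cS$. The spinors control the radial components of the limit, which forces it to extend smoothly across $\cS$. It then vanishes by Calabi-Weil rigidity.

\smallskip
\noindent\textbf{Conclusion.}
Both contributions to $a_j$ are $o(a_j)$, which is absurd. This is carried out in Section \ref{sec:proof}, and the corollaries are deduced in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergence to the orbifold}

\begin{theorem}[\cite{And90,Col,CC,CN}]\label{thm:convergence}
Suppose that closed $n$-manifolds satisfying \eqref{eq:Einstein} converge to a compact metric space of Hausdorff dimension $n$. Then the sequence is noncollapsed. The convergence is smooth on the open set of points with a Euclidean tangent cone, and the complement of this set has Hausdorff dimension at most $n-4$.
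\end{theorem}

Let $X$ have smooth singular set $\cS\neq\emptyset$, and let $(M_j,g_j)$ be Einstein manifolds converging to $X$. Put $\varrho=d(\cdot,\cS)$ and $N(s)=\{\varrho<s\}$. Fix $r>0$ so small that $N(20r)$ is a tubular neighborhood of $\cS$, with normal projection $\pi$, and let
$$X_0=\{\varrho\geqslant r\}.$$
If $U$ is a small ball in a component $F$, then $\pi^{-1}(U)\cap N(4r)=\tilde U/\Gamma$ for a contractible open set $\tilde U\subset\HH^n$. We call $\tilde U$ a \emph{chart}. A tensor is \emph{smooth across $\cS$} if its lifts extend smoothly to the charts. Theorem \ref{thm:convergence} gives $\dim F\leqslant n-4$, and hence
\begin{equation}\label{eq:volume}
\Vol\big(N(\delta)\big)\leqslant C\delta^4 .
\end{equation}

There are $\delta_j\to0$ and embeddings of $\{\varrho\geqslant\delta_j\}$ in $M_j$ which realize the Gromov-Hausdorff convergence, and under which $g_j$ converges to the hyperbolic metric in $C^\infty_{\rm loc}(X\setminus\cS)$. We treat these embeddings as inclusions, and we set
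$$N_j(s)=M_j\setminus\{\varrho\geqslant s\}.$$
The tubes are the components of $N_j(4r)$.

For $0<\delta\leqslant r$, let $\chi_\delta$ be a smooth function of $\varrho$ with values in $[0,1]$ which vanishes for $\varrho\leqslant\delta$, equals $1$ for $\varrho\geqslant2\delta$, and has $|\nabla\chi_\delta|\leqslant2/\delta$. For large $j$ we extend it by zero to $M_j$. Constants $C$ do not depend on $j$ or $\delta$, and we pass to subsequences without relabeling.

\subsection{The Killing connection}

Let $(M,g)$ satisfy \eqref{eq:Einstein}, with Weyl tensor $W$. A \emph{spinor module} is a Hermitian Clifford module $S$ with a connection which is locally a direct sum of complex spinor bundles. We write $(e_a)$ for a local orthonormal frame, and our convention is $v\cdot v\cdot=-|v|^2$. Thus $\ii v\cdot$ is Hermitian. A skew endomorphism $B$ of $TM$ acts on $S$ by $B\cdot=\frac14\sum\langle Be_a,e_b\rangle\,e_a\cdot e_b\cdot$, and $[B\cdot,v\cdot]=(Bv)\cdot$.

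Define
$$\hn_v=\nabla_v-\frac{\ii}{2}\,v\cdot\,,\qquad \hD=\sum_ae_a\cdot\hn_{e_a}=D+\frac{\ii n}{2},$$
where $D$ is the Dirac operator. A \emph{Killing spinor} is a $\hn$-parallel section. The same formulas define $\hn$ and $\hD$ on $S\otimes E$ for any flat bundle $E$. To a spinor $\varphi$ we attach the vector $Z_\varphi$ given by $\langle Z_\varphi,v\rangle=\langle\ii v\cdot\varphi,\varphi\rangle$.

\begin{lemma}\label{lem:identities}
The following hold.
\begin{enumerate}
\item The curvature of $\hn$ on $S\otimes E$ is $(v,w)\mapsto W(v,w)\cdot$.
\item For compactly supported sections of $S$, one has $\int|\hn\varphi|^2=\int|\hD\varphi|^2$.
\item If a section $\psi$ of $S\otimes E$ satisfies $\hD\psi=0$, then $\Psi=\hn\psi$ satisfies
\begin{equation}\label{eq:RS}
\ii D\Psi=\frac{n-2}{2}\,\Psi ,
\end{equation}
where $D$ is twisted by $T^*M\otimes E$.
\item For skew $B$, one has $\langle BZ_\varphi,v\rangle=2\Re\langle\ii v\cdot B\cdot\varphi,\varphi\rangle$.
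\item If $\kappa$ is a Killing spinor, then $\nabla|\kappa|^2=Z_\kappa$ and $\nabla Z_\kappa=|\kappa|^2\,\mathrm{Id}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curvature is $\Rm(v,w)\cdot-\frac14(v\cdot w-w\cdot v)\cdot$. The second term cancels the part of $\Rm$ of constant curvature $-1$.

(2) Since $D$ is formally self-adjoint, the cross terms on both sides integrate to zero. The two sides are then $\int|\nabla\varphi|^2+\frac n4|\varphi|^2$ and $\int|D\varphi|^2+\frac{n^2}4|\varphi|^2$. They agree by the Lichnerowicz formula $D^2=\nabla^*\nabla-\frac{n(n-1)}4$.

(3) Work at the center of a synchronous frame, and write $\Psi_b=\hn_{e_b}\psi$. By (1),
$$\hn_a\Psi_b-\hn_b\Psi_a=W(e_a,e_b)\cdot\psi .$$
Multiply by $e_a\cdot$ and sum over $a$. The right side vanishes, because $W$ is trace-free and satisfies the first Bianchi identity. The first term on the left gives $D\Psi_b+\frac{\ii n}{2}\Psi_b$. Since $\sum_ae_a\cdot\Psi_a=0$ identically, the second term gives
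$$\sum_ae_a\cdot\hn_b\Psi_a=-\frac\ii2\sum_ae_a\cdot e_b\cdot\Psi_a=\ii\Psi_b .$$
Hence $D\Psi+\frac{\ii(n-2)}2\Psi=0$.

(4) As $B\cdot$ is skew-Hermitian, the right side equals $\langle\ii[v\cdot,B\cdot]\varphi,\varphi\rangle=-\langle Z_\varphi,Bv\rangle$.

(5) Differentiate, using $\nabla_v\kappa=\frac\ii2v\cdot\kappa$.
\end{proof}

We also view $W$ as a $2$-form with values in $\Lambda^2$. It satisfies $d^\nabla W=0$, which gives, for every vector field $Z$,
\begin{equation}\label{eq:transport}
(\nabla_ZW)(v,w)+W(\nabla_vZ,w)+W(v,\nabla_wZ)=d^\nabla(\iota_ZW)(v,w).
\end{equation}
By the pair symmetry of $W$, the tensor $\iota_ZW$ has the same components as $W(\cdot,\cdot)Z$.

\subsection{A gauge away from the singular set}

The bundle $\fg=\Lambda^2TM\oplus TM$ is a bundle of Lie algebras isomorphic to $\mathfrak{so}(n,1)$. It acts on spinor modules by $(B,v)\mapsto B\cdot-\frac\ii2v\cdot$. The Levi-Civita connection and the identity of $TM$ combine into the Cartan connection, whose curvature is $W$ and which induces $\hn$.

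Let $A$ and $A_j$ be the Cartan connections of $X$ and of $M_j$. The connection $A$ is flat. Away from $\cS$, we identify the orthonormal frames of the two metrics by the symmetric square root of $g_j$, as in \cite{BG}. Then $A_j-A$ is a $\fg$-valued $1$-form which tends to zero in $C^\infty_{\rm loc}$.

By Selberg's lemma, $X$ has a finite Galois cover $Y$ which is a manifold. Let $Y_0\subset Y$ be the preimage of $X_0$. The Calabi-Weil theorem \cite{Cal,Wei} states that $H^1(Y;\fg)=0$ for a closed hyperbolic manifold of dimension at least three. Also $H^0(Y;\fg)=0$, since $Y$ has no Killing fields. As $\cS$ has codimension at least four, the Thom isomorphism gives $H^k(Y,Y_0;\fg)=0$ for $k\leqslant3$. Therefore
\begin{equation}\label{eq:cohomology}
H^0(X_0;\fg)=H^1(X_0;\fg)=0,\qquad\text{and}\qquad H^2(Y;\fg)\to H^2(Y_0;\fg)\ \text{ is injective.}
\end{equation}

Let $W_j$ be the Weyl tensor of $g_j$, and put
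$$w_j=\sup_{X_0}|W_j| .$$

\begin{lemma}\label{lem:gauge}
Fix $p>n$. There are sections $s_j$ of $\fg$ over $X_0$, tending to zero in $W^{2,p}$, such that $\alpha_j=(\exp s_j)^*A_j-A$ satisfies
$$\|\alpha_j\|_{W^{1,p}(X_0)}\leqslant Cw_j .$$
\end{lemma}

\begin{proof}
We use a Coulomb gauge as in \cite{Uhl}. Adjoints are taken for the Riemannian metric of $\Lambda^2\oplus T$. Consider the equations $d_A^*\alpha_j=0$ on $X_0$ and $\alpha_j(\nu)=0$ on $\partial X_0$. Their linearization in $s_j$, at $s_j=0$ and $A_j=A$, is the Neumann problem for $d_A^*d_A$. It is invertible because $H^0(X_0;\fg)=0$. The implicit function theorem provides solutions $s_j\to0$, and then $\alpha_j\to0$ in $W^{1,p}$.

Since $H^1(X_0;\fg)=0$, Hodge theory with absolute boundary conditions \cite{Sch} gives $\|\alpha_j\|_{W^{1,p}}\leqslant C\|d_A\alpha_j\|_{L^p}$. The curvature of $A+\alpha_j$ is
\begin{equation}\label{eq:curvature}
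d_A\alpha_j+\tfrac12[\alpha_j\wedge\alpha_j]=\mathrm{Ad}\big(\exp(-s_j)\big)W_j .
\end{equation}
Thus $\|\alpha_j\|_{W^{1,p}}\leqslant Cw_j+C\|\alpha_j\|_{W^{1,p}}^2$, and the last term can be absorbed.
\end{proof}

\section{Killing spinors along the singular set and the flux inequality}\label{sec:flux}

In this section and the next one, we assume that the sequence is spin-compatible.

\subsection{The bundle of invariant Killing spinors}

On each tube, let $\Sigma_j$ be the direct image of the spinor bundle of the cover in Definition \ref{def:compatible}. The collar $\{r\leqslant\varrho<4r\}$ has finitely many covers of bounded degree, and each has finitely many spin structures. We may therefore assume that the cover and its spin structure are independent of $j$ over the collar. They define a spinor module $\Sigma$ on $N(4r)\setminus\cS$, which we identify with $\Sigma_j$ on compact subsets.

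Set $S_j=\Sigma_j\oplus\Sigma_j$ and $S=\Sigma\oplus\Sigma$, where vectors act on the second summand with the \emph{opposite} sign. These are again spinor modules.

The regular part of a chart is simply connected. Hence the lift of $S$ extends smoothly to the chart, together with the action of $\Gamma$, and $\hn$ is flat there. The $\Gamma$-invariant Killing spinors on the charts form a flat bundle $K$ over each component $F$. Evaluation at $y\in F$ identifies $K_y$ with the space $S_y^\Gamma$ of invariant spinors, which is nonzero by Definition \ref{def:compatible}(2). We give $K_y$ the norm $|\kappa(y)|$.

Let $E=K^*$, with the dual metric $h$. By Lemma \ref{lem:identities}(5), we have $\big|\nabla|\kappa|^2\big|\leqslant|\kappa|^2$, and therefore
\begin{equation}\label{eq:dh}
-|v|\,h\leqslant\nabla_vh\leqslant|v|\,h\qquad\text{for }v\in TF .
\end{equation}
The bundle $S\otimes\pi^*E=\mathrm{Hom}(\pi^*K,S)$ has a tautological section $\tau$, given by $\tau(x)\kappa=\kappa(x)$. It satisfies $\hn\tau=0$.

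\begin{lemma}\label{lem:radial}
Let $y\in F$, let $\kappa_1,\dots,\kappa_m$ be an orthonormal basis of $K_y$, and let $t$ be the distance to $y$ in a chart. Then $Z_y:=\sum_lZ_{\kappa_l}$ satisfies
$$Z_y=m\sinh t\,\partial_t,\qquad\nabla Z_y=m\cosh t\,\mathrm{Id}.$$
\end{lemma}

\begin{proof}
The function $V=\sum_l|\kappa_l|^2$ satisfies $\nabla V=Z_y$, $\nabla^2V=Vg$ and $V(y)=m$. At $y$, the number $\langle Z_y,v\rangle$ is the trace of the compression of $\ii v\cdot$ to $\Sigma_y^\Gamma\oplus\Sigma_y^\Gamma$. It vanishes, because the two summands contribute with opposite signs. Hence $V=m\cosh t$.
\end{proof}

\subsection{Transplanting the flat bundle}

For a Hermitian metric $h'$ on a flat bundle $E'$ and for $\Phi\in S_j\otimes E'$, write
$$\mathcal H(h';\Phi)=\sum_a(\nabla_{e_a}h')(\ii e_a\cdot\Phi,\Phi),$$
where $\nabla_{e_a}h'$ is tensored with the metric of $S_j$.

\begin{lemma}\label{lem:transplant}
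For large $j$, there is a flat bundle $E_j$ on $N_j(4r)$ with a Lipschitz Hermitian metric $h_j$ such that the following hold.
\begin{enumerate}
\item On compact subsets of $N(4r)\setminus\cS$, the flat bundles $E_j$ and $\pi^*E$ are identified, and $h_j\to\pi^*h$ uniformly.
\item There is a uniformly Lipschitz partition of unity on $N_j(4r)$, with a fixed number of terms, on whose supports $E_j$ has flat trivializations. In these, $h_j$ is uniformly equivalent to a constant metric.
\item Almost everywhere, $|\mathcal H(h_j;\Phi)|\leqslant(n-3)|\Phi|^2$ for all $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $L$-Lipschitz function $f$ on a subset of $X$ is a uniform limit of $L$-Lipschitz functions on $M_j$. Indeed, one may take $\inf_z\{f(z)+L\,d(\cdot,z_j)\}$, where $z\mapsto z_j$ is the Gromov-Hausdorff approximation.

Fix a component $F$, of dimension $k\leqslant n-4$. Embed $F$ in a Euclidean space, approximate the components of $\pi$ in this way, and project back to $F$. This gives continuous maps $\pi_j:N_{F,j}\to F$ converging uniformly to $\pi$. Let $E_j=\pi_j^*E$. Away from $\cS$, we identify it with $\pi^*E$ by parallel transport along short geodesics of $F$.

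Choose $\eta>0$ with $k(1+\eta)^2<k+1$. Cover $F$ by finitely many small balls $U_\beta$ with normal coordinates $y^1,\dots,y^k$. The projection of $\HH^n$ onto a totally geodesic subspace is $1$-Lipschitz. We may therefore arrange that, over slightly larger balls, $|\partial/\partial y^b|\leqslant1+\eta$ and each $y^b\circ\pi$ is $(1+\eta)$-Lipschitz.

Approximate $y^b\circ\pi$ by $(1+\eta)$-Lipschitz functions $y^b_j$ on $M_j$. In the flat trivialization over $U_\beta$, put $h_{\beta,j}=h(y^1_j,\dots,y^k_j)$. By \eqref{eq:dh},
$$|\mathcal H(h_{\beta,j};\Phi)|=\Big|\sum_{b=1}^k\frac{\partial h}{\partial y^b}\big(\ii\nabla y^b_j\cdot\Phi,\Phi\big)\Big|\leqslant k(1+\eta)^2\,h_{\beta,j}(\Phi,\Phi).$$
Let $(\zeta_{\beta,j})$ be the pullback by $\pi_j$ of a smooth partition of unity subordinate to $(U_\beta)$. It is uniformly Lipschitz. Define $h_j=\sum_\beta\zeta_{\beta,j}h_{\beta,j}$. Each $h_{\beta,j}-\pi_j^*h$ tends to zero uniformly, which gives (1) and (2). Finally, since $\sum_\beta\nabla\zeta_{\beta,j}=0$,
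$$\mathcal H(h_j;\Phi)=\sum_\beta\zeta_{\beta,j}\,\mathcal H(h_{\beta,j};\Phi)+\sum_\beta(h_{\beta,j}-h_j)\big(\ii\nabla\zeta_{\beta,j}\cdot\Phi,\Phi\big).$$
This has absolute value at most $\big(k(1+\eta)^2+o(1)\big)|\Phi|^2$, which proves (3).
\end{proof}

\subsection{The flux inequality}

Let $\Phi$ be a section of $S_j\otimes E_j$ or of $T^*M_j\otimes S_j\otimes E_j$. Define a vector field $J$ by $\langle J,v\rangle=\langle\ii v\cdot\Phi,\Phi\rangle$. Then $|J|\leqslant|\Phi|^2$, and Lemma \ref{lem:transplant}(3) gives
\begin{equation}\label{eq:divJ}
\operatorname{div}J=2\Re\langle\ii D\Phi,\Phi\rangle+\mathcal H(h_j;\Phi)\geqslant2\Re\langle\ii D\Phi,\Phi\rangle-(n-3)|\Phi|^2 .
\end{equation}
For a $1$-form, $\mathcal H$ is summed over the components.

\begin{proposition}[Flux inequality]\label{prop:flux}
Let $\psi$ be a section of $S_j\otimes E_j$ with $\hD\psi=0$ on $N_j(4r)$. For every compactly supported Lipschitz function $\zeta\geqslant0$,
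$$\int\zeta\,|\hn\psi|^2\leqslant\int|\nabla\zeta|\,|\hn\psi|^2 .$$
\end{proposition}

\begin{proof}
Take $\Phi=\hn\psi$. By \eqref{eq:RS} and \eqref{eq:divJ},
$$\operatorname{div}J\geqslant(n-2)|\Phi|^2-(n-3)|\Phi|^2=|\Phi|^2 .$$
Multiply by $\zeta$ and integrate by parts.
\end{proof}

The same vector field lets us solve the Dirac equation with uniform bounds.

\begin{lemma}\label{lem:solve}
For every $L^2$ section $f$ of $S_j\otimes E_j$ on $N_j(4r)$, there is a section $\xi$ with $\hD\xi=f$ and
$$\|\xi\|_{L^2(N_j(4r))}+\|\hn\xi\|_{L^2(N_j(3r))}\leqslant C\|f\|_{L^2(N_j(4r))}.$$
\end{lemma}

\begin{proof}
Integrate \eqref{eq:divJ} for a compactly supported section $\varphi$, and use $\ii D=\ii\hD+\frac n2$. This gives
$$2\Re\int\langle\ii\hD\varphi,\varphi\rangle\leqslant-3\int|\varphi|^2 .$$
The formal adjoint therefore satisfies $\|\hD^*\varphi\|_{L^2}\geqslant\|\varphi\|_{L^2}$. By the Hahn-Banach theorem, $\hD\xi=f$ has a weak solution with $\|\xi\|_{L^2}\leqslant\|f\|_{L^2}$. By ellipticity, it lies in $H^1_{\rm loc}$.

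Now multiply $\xi$ by a cutoff function equal to $1$ on $N_j(3r)$, and by a term of the partition of unity of Lemma \ref{lem:transplant}(2). Applying Lemma \ref{lem:identities}(2) in each flat trivialization and summing gives the bound on $\hn\xi$.
\end{proof}

\section{Proof of the non-desingularization theorem}\label{sec:proof}

\subsection{The size of the degeneration}

On the collar $\{r\leqslant\varrho<4r\}$, let $\tau_j=(\exp s_j)\tau$, with $s_j$ as in Lemma \ref{lem:gauge}. Then $\tau_j\to\tau$ in $C^1$ and, for the connection of $M_j$,
\begin{equation}\label{eq:tauj}
|\hn\tau_j|=|(\exp s_j)\,\alpha_j\cdot\tau|\leqslant Cw_j .
\end{equation}
Define
$$k_j=\inf\Big\{\|\hn\varphi\|_{L^2(N_j(4r))}\ :\ \varphi\in H^1(S_j\otimes E_j),\ \ \varphi=\tau_j\text{ on }\{2r\leqslant\varrho<4r\}\Big\},$$
and set
$$a_j=w_j+k_j .$$

\begin{lemma}\label{lem:aj}
We have $a_j\to0$, and $a_j>0$ for large $j$.
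\end{lemma}

\begin{proof}
Smooth convergence gives $w_j\to0$. Testing $k_j$ with $(1-\chi_r)\chi_\delta\tau+\chi_r\tau_j$ and using \eqref{eq:volume} gives $\limsup k_j\leqslant C\delta$ for every small $\delta$. Hence $k_j\to0$.

If $w_j=0$, then $g_j$ is hyperbolic, because Einstein metrics are real-analytic \cite{DK}. This cannot happen for infinitely many $j$, since a noncollapsed limit with bounded curvature has no singular points.
\end{proof}

\subsection{Limits at the scale $a_j$}

\begin{lemma}\label{lem:psi}
There are sections $\psi_j$ of $S_j\otimes E_j$ with $\hD\psi_j=0$ on $N_j(4r)$ and
\begin{equation}\label{eq:psibounds}
\|\hn\psi_j\|_{L^2(N_j(3r))}+\|\psi_j-\tau_j\|_{H^1(\{r\leqslant\varrho\leqslant3r\})}\leqslant Ca_j .
\end{equation}
Along a subsequence, $\psi_j\to\tau$ and $a_j^{-1}\hn\psi_j\to\Psi$ in $C^\infty_{\rm loc}(N(3r)\setminus\cS)$. The limit $\Psi$ is smooth across $\cS$, and for $0<\delta\leqslant r$,
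\begin{equation}\label{eq:noconcentration}
\limsup_{j\to\infty}\ a_j^{-2}\int_{N_j(\delta)}|\hn\psi_j|^2\leqslant C\delta^3 .
\end{equation}
\end{lemma}

\begin{proof}
Choose a competitor $\varphi_j$ for $k_j$ with $\|\hn\varphi_j\|_{L^2}\leqslant2a_j$. Solve $\hD\xi_j=\hD\varphi_j$ by Lemma \ref{lem:solve}, and put $\psi_j=\varphi_j-\xi_j$. This gives the first bound in \eqref{eq:psibounds}. It also shows that $\psi_j-\tau_j$ is $O(a_j)$ in $L^2(\{2r\leqslant\varrho\leqslant3r\})$. The second bound then follows from \eqref{eq:tauj} and the Poincar\'e inequality on the collar.

Each component of $N(3r)\setminus\cS$ meets the collar. By the Poincar\'e inequality and elliptic estimates, $\psi_j$ subconverges smoothly on compact sets to a $\hn$-parallel section. This section equals $\tau$ on the collar, hence everywhere. The forms $a_j^{-1}\hn\psi_j$ are bounded in $L^2$ and solve the elliptic equation \eqref{eq:RS}. They therefore subconverge smoothly to an $L^2$ solution $\Psi$ on $N(3r)\setminus\cS$.

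By \eqref{eq:volume} and the Cauchy-Schwarz inequality, $\int|\nabla\chi_\delta||\Psi|\leqslant C\delta$. Thus $\Psi$ solves \eqref{eq:RS} weakly on the charts, and it is smooth across $\cS$. In particular, it is bounded on $N(2r)$.

Finally, apply Proposition \ref{prop:flux} with $\zeta=1-\chi_\delta$. The left side of \eqref{eq:noconcentration} is at most
$$\frac2\delta\int_{\{\delta\leqslant\varrho\leqslant2\delta\}}|\Psi|^2\leqslant C\delta^3 .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:Weyl}
Along a subsequence, $a_j^{-1}W_j$ converges in $C^\infty_{\rm loc}(X\setminus\cS)$. The limit $W_\infty$ is smooth across $\cS$.
\end{lemma}

\begin{proof}
\emph{Step 1: local bounds.} We have $|W_j|\leqslant a_j$ on $X_0$. Consider a point $x$ with $0<\varrho(x)\leqslant r$, and let $y=\pi(x)$. Let $\gamma$ be the segment of the normal geodesic from $y$ through $x$ which runs from $x$ to $\{\varrho=2r\}$. It avoids $\cS$.

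With $\kappa_l$ as in Lemma \ref{lem:radial}, consider the spinors $\psi_j\kappa_l$ near $\gamma$, and put $Z_j=\sum_lZ_{\psi_j\kappa_l}$. Then $Z_j\to Z_y$ smoothly near $\gamma$. By Lemma \ref{lem:identities}(1) and (4),
\begin{equation}\label{eq:WZ}
\langle W_j(v,w)Z_j,u\rangle=2\sum_l\Re\Big\langle\ii u\cdot\big(d^{\hn}\hn\psi_j\big)(v,w)\,\kappa_l,\ \psi_j\kappa_l\Big\rangle .
\end{equation}
By Lemma \ref{lem:psi}, the right side is $O(a_j)$ in $C^1$ near $\gamma$. Hence \eqref{eq:transport} gives
$$|\nabla_{Z_j}W_j|\leqslant C_x\big(a_j+|W_j|\big)$$
near $\gamma$, with $C_x$ independent of $j$. The field $Z_y$ is tangent to $\gamma$ and does not vanish on it. So the integral curves of $Z_j$ starting near $x$ stay near $\gamma$ until they enter $X_0$, which they do in bounded time. Gronwall's lemma shows that $a_j^{-1}W_j$ is bounded near $x$.

Since $\Delta W_j=\Rm_j*W_j$, elliptic estimates now give a subsequential limit $W_\infty$. It has the algebraic symmetries of a Weyl tensor and satisfies $d^\nabla W_\infty=0$. Taking a trace shows that it is also divergence-free.

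\emph{Step 2: growth near $\cS$.} Divide \eqref{eq:WZ} by $a_j$ and pass to the limit on the regular part of a chart. This expresses $\iota_{Z_y}W_\infty$ in terms of $d^{\hn}\Psi$ and the $\kappa_l$. Since $\Psi$ is smooth across $\cS$, the form $d^\nabla(\iota_{Z_y}W_\infty)$ is bounded on the normal segments of length $2r$ issuing from $y$. The bound is uniform in $y$ and in the segment. Along such a segment, \eqref{eq:transport} and Lemma \ref{lem:radial} give
$$\big|\sinh t\,\nabla_{\partial_t}W_\infty+2\cosh t\,W_\infty\big|\leqslant C,\qquad\text{that is,}\qquad\big|\nabla_{\partial_t}(\sinh^2t\;W_\infty)\big|\leqslant C\sinh t .$$
Integrating inward from $t=2r$, we obtain $|W_\infty|\leqslant C\varrho^{-2}$.

\emph{Step 3: removal of the singularity.} By Step 2 and \eqref{eq:volume}, the tensor $W_\infty$ is integrable and $\int|\nabla\chi_\delta||W_\infty|\leqslant C\delta$. The equations $d^\nabla W_\infty=0$ and $(d^\nabla)^*W_\infty=0$ therefore hold weakly on the charts. They imply that $W_\infty$ is harmonic as a $\Lambda^2$-valued form, so it is smooth.
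\end{proof}

\subsection{Vanishing of the limiting Weyl tensor}

\begin{proposition}\label{prop:vanishing}
We have $W_\infty=0$. Consequently $w_j=o(a_j)$ and $d^{\hn}\Psi=0$.
\end{proposition}

\begin{proof}
By the two Bianchi identities, $W_\infty$ lifts to a smooth $d_A$-closed $\fg$-valued $2$-form on $Y$. By Lemma \ref{lem:gauge}, the forms $a_j^{-1}\alpha_j$ subconverge uniformly on $X_0$ to a form $\alpha_\infty$. Divide \eqref{eq:curvature} by $a_j$. The quadratic term is $O(a_j)$, so $d_A\alpha_\infty=W_\infty$ weakly in the interior of $X_0$.

The class of $W_\infty$ thus vanishes in $H^2(Y_0;\fg)$. By \eqref{eq:cohomology}, we have $W_\infty=d_A\alpha$ for a smooth $1$-form $\alpha$ on $Y$. Write $\alpha=(\alpha',\alpha'')$ according to $\fg=\Lambda^2\oplus T$. The $\Lambda^2$ component of the equation reads
$$W_\infty(v,w)=d^\nabla\alpha'(v,w)\pm\big(v\wedge\alpha''(w)-w\wedge\alpha''(v)\big).$$
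Take the $L^2(Y)$ product with $W_\infty$. The first term contributes nothing because $W_\infty$ is divergence-free, and the second contributes nothing because $W_\infty$ is trace-free. Hence $W_\infty=0$.

The convergence in Lemma \ref{lem:Weyl} is uniform on $X_0$, so $w_j=o(a_j)$. Lemma \ref{lem:identities}(1) gives $d^{\hn}\Psi=W_\infty\cdot\tau=0$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that a spin-compatible sequence converges to $X$. We will show that $k_j=o(a_j)$. Together with Proposition \ref{prop:vanishing}, this contradicts $a_j=w_j+k_j>0$.

By \eqref{eq:psibounds}, the sections $a_j^{-1}(\psi_j-\tau_j)$ subconverge on the collar $\{r<\varrho<3r\}$ to a section $\xi$, weakly in $H^1$ and strongly in $L^2$. By \eqref{eq:tauj} and Proposition \ref{prop:vanishing}, we have $\hn\tau_j=o(a_j)$. Hence $\hn\xi=\Psi$ on the collar.

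We extend $\xi$ to $N(3r)$. The connection $\hn$ is flat and $\Psi$ is smooth and closed. So $\Psi$ has a smooth primitive on the part of each chart lying over $N(3r)$, and averaging makes this primitive $\Gamma$-invariant. On the part of the chart lying over the collar, which is connected, it differs from $\xi$ by an invariant parallel section. That section extends to the whole chart, and we subtract it. The resulting primitives agree with $\xi$ on the collar, hence with each other on overlaps. We obtain a section $\xi$ on $N(3r)$, smooth across $\cS$, with $\hn\xi=\Psi$.

For $0<\delta<r/2$, consider
$$\varphi_j=(1-\chi_r)\big(\psi_j-a_j\chi_\delta\,\xi\big)+\chi_r\tau_j .$$
It equals $\tau_j$ for $\varrho\geqslant2r$, so it is a competitor for $k_j$. We estimate $a_j^{-1}\hn\varphi_j$ in $L^2$ on five regions as $j\to\infty$.
\begin{itemize}
\item On $N_j(\delta)$, we have $\varphi_j=\psi_j$. By \eqref{eq:noconcentration}, the upper limit of the norm is at most $C\delta^{3/2}$.
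\item On $\{\delta\leqslant\varrho\leqslant2\delta\}$, the limit is $\Psi-\hn(\chi_\delta\xi)$, which is pointwise $O(\delta^{-1})$. By \eqref{eq:volume}, its norm is at most $C\delta$.
\item On $\{2\delta\leqslant\varrho\leqslant r\}$, the limit is $\Psi-\hn\xi=0$.
\item On $\{r\leqslant\varrho\leqslant2r\}$, we have $\varphi_j=\tau_j+(1-\chi_r)(\psi_j-\tau_j-a_j\xi)$. The section $\psi_j-\tau_j-a_j\xi$ and its derivative are $o(a_j)$ in $L^2$, and so is $\hn\tau_j$. The limit is zero.
\item On $\{2r\leqslant\varrho<4r\}$, we have $\varphi_j=\tau_j$, and the limit is zero.
\end{itemize}
Thus $\limsup_jk_j/a_j\leqslant C\delta$. Letting $\delta\to0$ gives $k_j=o(a_j)$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Spin manifolds}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
Otherwise, spin Einstein manifolds converge to $X$. We check Definition \ref{def:compatible} with the trivial cover.

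Suppose that $\Gamma=\{\pm1\}$. Orientability forces $c$ to be even. The lift of $-1$ is an involution of the form $\pm e_1\cdots e_c$. It anticommutes with $e_1\cdot$, so both $1$ and $-1$ occur among its eigenvalues.

Suppose that $\Gamma\subset SU(c/2)$ has no subgroup of index two. Two lifts of $\Gamma$ differ by a homomorphism to $\{\pm1\}$, so the lift is unique. It is therefore the restriction of the lift of $SU(c/2)$, which fixes a spinor.

In both cases the sequence is spin-compatible, contradicting Theorem \ref{thm:main}.
\end{proof}

\subsection{Families of ALE spaces}

\begin{proof}[Proof of Corollary \ref{cor:ALE}]
We show that a sequence of special ALE type is spin-compatible. Fix $F$, and let $\Pi_F\subset\Pi$ be the stabilizer of a lift $\tilde F\subset\HH^n$. It is the fundamental group of the boundary of the tube, and it is an extension of $\pi_1(F)$ by $\Gamma$.

The preimage of $\Pi_F\cap SO_0(n,1)$ in $\Spin_0(n,1)$ is a finitely generated linear group. By Selberg's lemma, it has a torsion-free subgroup $\Lambda$ of finite index. We may assume that $\Lambda$ centralizes the preimage of $\Gamma\cap SO_0(n,1)$, which is a finite normal subgroup. Since $-1\notin\Lambda$, we may also regard $\Lambda$ as a subgroup of finite index in $\Pi_F$. It does not depend on $j$.

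Let $Q$ be the fiber of $N_{F,j}\to F$. By the splitting theorem \cite{CG}, every connected cover of a Ricci-flat ALE manifold has one end. Hence $\Gamma=\pi_1(\partial Q)\to\pi_1(Q)$ is onto. Let $\Gamma'$ be its kernel. The universal cover $\tilde Q$ has boundary $\mathbb S^{c-1}/\Gamma'$. Its spin structure defines a lift $\ell$ of $\Gamma'$, which fixes the limit at infinity of the parallel spinor.

As $F$ is aspherical, $\pi_1(N_{F,j})=\Pi_F/\Gamma'$. Let $N'$ be the cover of $N_{F,j}$ corresponding to the image of $\Lambda$. Its degree is at most $[\Pi_F:\Lambda]$, and it is a bundle over $\tilde F/\Lambda$ with fiber $\tilde Q$. Its boundary has fundamental group $\Gamma'\times\Lambda$. This group lifts to $\Spin_0(n,1)$, so $\partial N'$ is spin. Since $\pi_1(\partial N')\to\pi_1(N')$ is onto, $N'$ is orientable.

The fiber $\tilde Q$ is simply connected and spin. By the Serre exact sequence, the second Stiefel-Whitney class of $N'$ is therefore pulled back from $H^2(\Lambda;\ZZ_2)$. It vanishes on $\partial N'$, and both maps
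$$H^2(\Lambda;\ZZ_2)\to H^2(\Gamma'\times\Lambda;\ZZ_2)\to H^2(\partial N';\ZZ_2)$$
are injective. Hence $N'$ is spin. Any spin structure on $N'$ restricts to the unique one on $\tilde Q$, so it induces the lift $\ell$. The sequence is thus spin-compatible, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}\label{ex:arith}
Consider the quadratic form $x_1^2+\dots+x_n^2-\sqrt2\,x_0^2$ over $\ZZ[\sqrt2]$. Let $\Lambda\subset\Spin_0(n,1)$ be its principal congruence subgroup of level a large odd prime $\mathfrak p$. This is a torsion-free cocompact lattice, normalized by the involution $\sigma=e_1e_2e_3e_4$. The group $\Pi=\Lambda\rtimes\langle\sigma\rangle$ does not contain $-1$, so it acts faithfully on $\HH^n$.

Every nontrivial finite subgroup of $\Pi$ is generated by an involution congruent to $\sigma$ modulo $\mathfrak p$. The $(-1)$-eigenspace of such an involution on $\RR^{n,1}$ has dimension four. Thus $X=\HH^n/\Pi$ is a closed spin orbifold whose singularities are all modeled on $\RR^{n-4}\times\RR^4/\{\pm1\}$. By Corollary \ref{cor:spin}, it is not a limit of spin Einstein manifolds.

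When $n=5$, the singular set is a union of closed geodesics. The normal holonomy of each lies in a maximal torus of $SO(4)$, so it preserves a complex structure. One can therefore resolve $X$ by inserting a bundle of Eguchi-Hanson spaces over each geodesic. By Corollary \ref{cor:ALE}, these resolutions carry no Einstein metrics that converge to $X$ by contracting the inserted spheres.
\end{example}

\end{document}
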